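\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hi}{\mathcal{H}^\infty}
\newcommand{\Gi}{\mathcal{G}^\infty}
\newcommand{\Hb}{\mathcal{H}_b}
\newcommand{\Au}{\mathcal{A}_u}
\newcommand{\ptp}{\widehat{\otimes}_\pi}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

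\keywords{Holomorphic functions, Linearization, Banach--Stone problem, Approximation property}
\subjclass{46G20, 46E25, 46J15, 46B28}

\begin{document}

\title[Holomorphic linearization does not determine the space]{Linearizing holomorphic functions does not determine the Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every separable complex Banach space $W$ we construct a separable Banach space $X$ of finite cotype such that Mujica's preduals $\Gi(B_X)$ and $\Gi(B_{X\oplus_\infty W})$ are isometrically isomorphic, by a map whose adjoint is multiplicative.
Taking $W=c_0$ yields two spaces with non-isomorphic duals that have the same algebra of bounded holomorphic functions on the ball, the same ball algebra, and the same algebras of holomorphic functions of bounded type.
This answers negatively the Banach--Stone question of Carando, Garc\'ia and Maestre.
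For entire functions classical spaces suffice: the Fr\'echet algebras $\Hb(\ell_2)$ and $\Hb(\ell_2\oplus\ell_1)$ are isomorphic.
In contrast, a space with the approximation property is determined isometrically by its predual $\Gi(B_X)$.
\end{abstract}

\maketitle

\section{Introduction}

Linearization replaces a class of nonlinear maps on a Banach space by the linear maps on a larger one. For bounded holomorphic maps on the open unit ball $B_X$ of a complex Banach space $X$, the larger space is Mujica's predual $\Gi(B_X)$ of the algebra $\Hi(B_X)$ \cite{Mujica}. Each such map $f:B_X\to Y$ factors through the evaluation map $\delta_X$ and a unique linear map $\widehat f$ of the same norm:
\[
\xymatrix{\Gi(B_X)\ar@{-->}[rd]^{\widehat{f}}\\
     B_X\ar[r]^{f}\ar[u]^{\delta_X}& Y }
\]
Ch\'avez-Dom\'inguez and Dimant \cite{CDD} carried this construction over to operator spaces. They also gave operator space versions of two classical facts about how much of $X$ is visible to holomorphic functions. The first is that approximation properties pass back and forth between $X$ and $\Gi(B_X)$ \cite{Mujica}. The second is the theorem of Kaup and Upmeier \cite{KU}, by which the complex manifold $B_X$ determines $X$ up to a linear isometry. Together these facts lead to a basic question, which already arises for Banach spaces: does $\Gi(B_X)$ determine $X$?

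Since isometries of uniform algebras are essentially multiplicative, this is an instance of the Banach--Stone problem for holomorphic functions, which asks what an algebra of holomorphic functions remembers about its domain. From the algebra alone one can hope to recover at most the dual $X'$, because Arens regular spaces with isomorphic duals have isomorphic algebras of entire functions of bounded type \cite{CCG,LZ}. Carando, Garc\'ia and Maestre \cite{CGM} asked whether an isomorphism between the algebras of holomorphic functions of bounded type on convex balanced open subsets of $X$ and $Y$ forces $X$ and $Y$, or their duals, to be isomorphic. Positive answers are known under additional hypotheses, typically ensuring that the functions involved can be approximated by polynomials in linear functionals \cite{CGM,CM,Vieira}. To our knowledge no pair with non-isomorphic duals was known, either for these algebras or for $\Hi(B_X)$.

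Our main result is that all of these questions have a negative answer, with a single counterexample (Theorem \ref{thm-main} and Corollary \ref{cor-main}). Given any separable Banach space $W$, we construct a separable space $X$ of finite cotype such that, for $Y=X\oplus_\infty W$,
\[
\Gi(B_X)\cong\Gi(B_Y)\quad\text{isometrically, and}\quad \Hi(B_X)\cong\Hi(B_Y)\quad\text{as dual algebras.}
\]
The same map identifies the ball algebras and the algebras of functions of bounded type, both on the balls and on the whole spaces. When $W=c_0$ the duals $X'$ and $Y'$ are not isomorphic. The space $X$ necessarily fails the approximation property, since under that property the predual does determine the space (Proposition \ref{prop-AP}). For entire functions of bounded type no special construction is needed: we prove that
\[
\Hb(\ell_2)\cong\Hb(\ell_2\oplus\ell_1)
\]
as Fr\'echet algebras (Theorem \ref{thm-Hilbert}).

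Both results come from second order differential operators that obey the Leibniz rule. The flow of such an operator consists of algebra automorphisms that fix every linear functional, and yet it can translate a quadratic polynomial $Q:X\to Z$. Then $Q$ behaves like an additional independent variable with values in $Z$. If $Z\cong Z\oplus W$, part of this variable can be exchanged for a linear variable in $W$. We develop this algebraically in Section \ref{sec-Levy} and apply it to $\ell_2$ in Section \ref{sec-Hilbert}. The main work is to build a unit ball on which the flow respects the supremum norm (Section \ref{sec-construction}), while keeping $c_0$ out of the bidual (Section \ref{sec-cotype}).

Several ingredients have classical sources. The model for our operators is the L\'evy Laplacian, which is well known to be a derivation \cite{Feller}. The splitting off of a variable is patterned on the slice theorem for locally nilpotent derivations \cite{Freudenburg}, and characters obtained as limits along weakly null sequences appear in \cite{ACG}. Our telescoping traces follow Enflo \cite{Enflo} and Davie \cite{Davie}, and the use of random vectors to generate a unit ball follows Gluskin \cite{Gluskin}. Controlling cotype by a step-by-step lifting argument is an idea from the work of Bourgain and Pisier, see \cite{Pisier}.

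\section{Notation and preliminaries}\label{sec-prelim}

Banach spaces are complex, and direct sums $X\oplus Y$ carry the maximum norm. Euclidean norms are denoted by $|\cdot|$, and $x\cdot y=\sum_k x_ky_k$ is the \emph{bilinear} dot product.

\subsection{Polynomials and holomorphic functions}
We write $\Pol(X)$ for the algebra of continuous scalar polynomials on $X$. The \emph{finite type} polynomials are those in the unital subalgebra generated by $X'$. If $P$ is a homogeneous polynomial, $\check P$ is the associated symmetric multilinear map. For $r>0$ we put $\n{f}_{rB}=\sup\{|f(x)|:x\in rB_X\}$. The polynomials of degree at most $D$ form a Banach space $\Pol_D(X)$ under $\n{\cdot}_B$. On this space all the norms $\n{\cdot}_{rB}$ are equivalent, and they control derivatives on bounded sets.

The Fr\'echet algebras $\Hb(X)$ and $\Hb(B_X)$ of holomorphic functions of bounded type are the completions of $\Pol(X)$ for the norms $\n{\cdot}_{rB}$ with $r>0$ and with $0<r<1$, respectively. The ball algebra $\Au(B_X)$ is the completion for $\n{\cdot}_B$. Finally, $\Hi(B_X)$ consists of the bounded functions in $\Hb(B_X)$.

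\subsection{The predual}
We need the following facts from \cite{Mujica}. The space $\Gi(B_X)$ is the closed span in $\Hi(B_X)'$ of the evaluations $\delta_X(x)$, its dual is $\Hi(B_X)$, and $\delta_X$ is holomorphic. The closed unit ball of $\Gi(B_X)$ is the closed absolutely convex hull of the evaluations, so each element is a series $\sum_n\lambda_n\delta_X(x_n)$ with $\sum_n|\lambda_n|<\infty$. Moreover, $\Gi(B_X)$ has the approximation property if and only if $X$ does \cite[Thm.~5.4]{Mujica}.

Write $f=\sum_kf_k$ for the Taylor series of $f\in\Hi(B_X)$ at $0$, so that $\n{f_k}_B\le\n{f}_B$. By the Cauchy and polarization formulas, each functional
\begin{equation}\label{eqn-Taylor-functional}
f\mapsto \check f_k(x_1,\dots,x_k)
\end{equation}
belongs to $\Gi(B_X)$, and its norm is at most $C_k\n{x_1}\cdots\n{x_k}$.

\subsection{Tensors and cotype}
The space $\mathcal L(^2X)$ of bounded bilinear forms is the dual of the projective tensor product $X\ptp X$. Thus we regard $X\ptp X$ as a subspace of $\mathcal L(^2X)'$.

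By the Maurey--Pisier theorem \cite{MP}, a Banach space without finite cotype contains, for every $m$, a real subspace that is $2$-isomorphic to the real space $\ell_\infty^m$. Finite cotype passes to subspaces, isomorphic spaces and biduals, and $c_0$ does not have it.

Let $\Omega=\{-1,1\}^m$ with the uniform probability, and define $\pi:\ell_\infty(\Omega)\to\ell_2^m$ by $\pi f=(\E[\zeta_if(\zeta)])_{i=1}^m$. The next lemma is the standard dual form of Khintchine's inequality.

\begin{lemma}\label{lemma-Khintchine}
Let $H$ be a finite-dimensional Hilbert space and $\phi:H\to\ell_2^m$ a linear map. There is a linear map $\chi:H\to\ell_\infty(\Omega)$ with $\pi\chi=\phi$ and $\n{\chi}\le2\n{\phi}_{\HS}$. In particular, every $a\in\ell_2^m$ has a preimage $R(a)$ under $\pi$ with $\n{R(a)}\le2|a|$.
\end{lemma}

\begin{proof}
For $b_1,\dots,b_m\in H$ we have $(\sum|b_i|^2)^{1/2}\le2\,\E|\sum\zeta_ib_i|$. Hence the functional $\sum\zeta_ib_i\mapsto\sum\phi_i(b_i)$ has norm at most $2\n{\phi}_{\HS}$ on a subspace of $L_1(\Omega;H)$. A Hahn--Banach extension is an element of $\ell_\infty(\Omega;H')$, which we view as the map $\chi$.
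\end{proof}

\section{L\'evy systems}\label{sec-Levy}

In this section we isolate the algebraic mechanism behind our isomorphisms.

\begin{definition}\label{defn-Levy}
Let $X$ and $Z$ be Banach spaces. A \emph{L\'evy system} consists of a continuous $2$-homogeneous polynomial $Q:X\to Z$ and a bounded linear map $t:Z\to\mathcal L(^2X)'$ such that:
\begin{enumerate}[(a)]
\item $\pair{t(v)}{x'\otimes y'}=0$ for all $v\in Z$ and $x',y'\in X'$.
\item $\pair{t(v)}{z'\circ\check Q}=z'(v)$ for all $v\in Z$ and $z'\in Z'$.
\item The operator $\check Q(x,\cdot)$ has finite rank for all $x$ in a dense subset of $X$.
\end{enumerate}
\end{definition}

Given such a system, for $v\in Z$ and $f\in\Pol(X)$ we define
\begin{equation}\label{eqn-Delta}
(\Delta_vf)(x)=\tfrac12\pair{t(v)}{d^2f(x)},\qquad S_vf=\sum_{j\ge0}\frac{\Delta_v^jf}{j!}.
\end{equation}
The operator $\Delta_v$ is linear in $v$ and lowers degrees by at least two, so the sum is finite and $S_vS_{-v}$ is the identity. We do not assume that the operators $\Delta_v$ commute with each other. If $F$ is a polynomial on $X\oplus U$, then $(\Delta_vF(\cdot,u))(x)$ is a continuous polynomial in $(x,u,v)$. By iteration, the same is true with $S_v$ in place of $\Delta_v$.

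For $F\in\Pol(X\oplus Z)$ let us write $F^Q(x)=F(x,Q(x))$.

\begin{lemma}\label{lemma-shift}
Each $S_v$ is an automorphism of the algebra $\Pol(X)$. Moreover, for $F\in\Pol(X\oplus Z)$, $a,b\in Z$ and $x\in X$,
\begin{equation}\label{eqn-shift}
(S_aS_bF^Q)(x)=\big(S_aS_bF(\cdot,Q(x)+a+b)\big)(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $d^2(fg)=f\,d^2g+g\,d^2f+df\otimes dg+dg\otimes df$, condition (a) says that $\Delta_v$ is a derivation. Therefore $S_v$ is multiplicative.

Suppose that $\check Q(x,\cdot)$ has finite rank. By the chain rule, $d^2F^Q(x)$ is the sum of three bilinear forms:
\begin{itemize}
\item the second derivative of $F$ in its first variable at $(x,Q(x))$;
\item the form $2z'\circ\check Q$, where $z'$ is the derivative of $F$ in its second variable at $(x,Q(x))$;
\item a form in each of whose terms at least one argument passes through $\check Q(x,\cdot)$.
\end{itemize}
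The last one is a finite sum of forms $x'\otimes y'$. Thus (a) and (b) give
\[
\Delta_v(F^Q)(x)=(\Delta_vF+\partial_vF)^Q(x),
\]
where on the right $\Delta_v$ acts in the first variable and $\partial_v$ is the directional derivative in the second. By (c) and continuity, this holds for every $x$. The two operators on the right commute, so exponentiating gives $S_v(F^Q)=(F_v)^Q$ with $F_v(\cdot,q)=S_vF(\cdot,q+v)$. Applying this twice yields \eqref{eqn-shift}.
\end{proof}

Now let $W_1,W_2$ be Banach spaces, possibly zero, and let $\sigma:Z\oplus W_1\to Z\oplus W_2$ be a bounded linear map. For $g\in\Pol(X\oplus W_2)$ we define a polynomial on $X\oplus W_1$ by
\begin{equation}\label{eqn-Phi}
(\Phi_\sigma g)(x,w_1)=\big(S_{-Q(x)}S_{z}\,g(\cdot,w_2)\big)(x),\quad\text{where } (z,w_2)=\sigma(Q(x),w_1).
\end{equation}
Here the subscripts are held fixed while the operators are applied. Informally, we move the value of $Q$ first to $0$ and then to the value prescribed by $\sigma$.

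\begin{proposition}\label{prop-algebraic}
If $\sigma$ is an isomorphism, then $\Phi_\sigma:\Pol(X\oplus W_2)\to\Pol(X\oplus W_1)$ is an algebra isomorphism with inverse $\Phi_{\sigma^{-1}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-shift} the map $\Phi_\sigma$ is a homomorphism, and it is the identity when $\sigma$ is. So it suffices to prove that $\Phi_\sigma\Phi_\tau=\Phi_{\tau\sigma}$ for every bounded linear $\tau:Z\oplus W_2\to Z\oplus W_3$.

Fix $g\in\Pol(X\oplus W_3)$ and $(x,w_1)$, and let $(z,w_2)=\sigma(Q(x),w_1)$. For $q\in Z$ write $\tau(q,w_2)=(z(q),w_3(q))$, and define $F\in\Pol(X\oplus Z)$ by
\[
F(\cdot,q)=S_{-q}S_{z(q)}\,g(\cdot,w_3(q)).
\]
Then $(\Phi_\tau g)(\cdot,w_2)=F^Q$. Using \eqref{eqn-shift} with $a=-Q(x)$ and $b=z$,
\[
(\Phi_\sigma\Phi_\tau g)(x,w_1)=\big(S_{-Q(x)}S_zF(\cdot,z)\big)(x)=\big(S_{-Q(x)}S_{z(z)}\,g(\cdot,w_3(z))\big)(x).
\]
The right-hand side is $(\Phi_{\tau\sigma}g)(x,w_1)$.
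\end{proof}

\section{A L\'evy system on $\ell_2$: the ultrafilter approach}\label{sec-Hilbert}

For entire functions, all that we need is for the operators $S_v$ to enlarge balls by a controlled amount. In a Hilbert space this follows from orthogonality.

\begin{theorem}\label{thm-Hilbert}
The Fr\'echet algebras $\Hb(\ell_2)$ and $\Hb(\ell_2\oplus\ell_1)$ are topologically isomorphic.
\end{theorem}

\begin{proof}
Let $X=\ell_2(\N\times\N)$ with basis $(e_{c,k})$, let $Z=\ell_1$ with basis $(z_c)$, and fix a free ultrafilter $\mathcal U$ on $\N$. Define
\[
Q(x)=\sum_c\Big(\sum_kx_{c,k}^2\Big)z_c,\qquad \pair{t(v)}{A}=\sum_cv_c\lim_{k\to\mathcal U}A(e_{c,k},e_{c,k}).
\]
This is a L\'evy system: (a) holds because $(e_{c,k})_k$ is weakly null, (b) holds because $Q(e_{c,k})=z_c$, and (c) holds for finitely supported $x$.

Fix $D$. For $\theta\in\C$ define an operator on $\Pol_D(X)$ by
\[
(A_{c,\theta}f)(x)=\lim_{k\to\mathcal U}\tfrac12\big(f(x+\theta e_{c,k})+f(x-\theta e_{c,k})\big).
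\]
Taylor's formula gives $A_{c,\theta}=I+\theta^2\Delta_{z_c}+O(|\theta|^4)$ in operator norm as $\theta\to0$. Since $\n{x\pm\theta e_{c,k}}^2\to\n{x}^2+|\theta|^2$, we also have $\n{A_{c,\theta}f}_{rB}\le\n{f}_{sB}$ for $s^2=r^2+|\theta|^2$.

Let $v=\sum_{c\le p}v_cz_c$, let $L\in\N$, and choose $\theta_c$ with $\theta_c^2=v_c/L$. Then $A_{1,\theta_1}\cdots A_{p,\theta_p}=I+\Delta_v/L+O(L^{-2})$, so the $L$-th power of this operator converges to $S_v$ as $L\to\infty$. Consequently
\begin{equation}\label{eqn-Hilbert}
\n{S_vf}_{rB}\le\n{f}_{sB}\qquad\text{for } s^2=r^2+\n{v}.
\end{equation}
By continuity this holds for all $v\in\ell_1$, and it does not depend on $D$.

Now take an isomorphism $\sigma:\ell_1\oplus\ell_1\to\ell_1$, with $W_1=\ell_1$ and $W_2=0$. When $(x,w_1)$ ranges over a bounded set, so do $Q(x)$, $z$ and $w_2$ in \eqref{eqn-Phi}. Hence \eqref{eqn-Hilbert} shows that $\Phi_\sigma$ is continuous for the topologies of uniform convergence on bounded sets, and likewise for $\Phi_{\sigma^{-1}}$. By Proposition \ref{prop-algebraic} these maps extend to mutually inverse isomorphisms of the completions.
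\end{proof}

\section{A L\'evy system preserving the ball: the tensor approach}\label{sec-construction}

For bounded functions on the ball we cannot afford the loss of radius in \eqref{eqn-Hilbert}. To reach the predual we also need the functionals $t(v)$ to be tensors. We will build a space with both features.

Throughout this section and the next, $Z$ is an infinite-dimensional separable Banach space, and $(z_c)_{c\ge1}$ is a linearly independent sequence of unit vectors whose span $Z_0$ is dense in $Z$. We fix the constants
\[
m=10^6,\qquad M=10^6\,2^m,\qquad N_n=M^{8n},\qquad \beta_n=N_n^{-1/4}=M^{-2n}.
\]
Let $(e_{n,k})_{k\le N_n}$ be the standard basis of $\C^{N_n}$, and put $t_n=N_n^{-1}\sum_ke_{n,k}\otimes e_{n,k}$. We first write $t_n-t_{n-1}$, approximately, as an average of squares of almost orthogonal vectors.

\begin{lemma}\label{lemma-random}
There are unit vectors $g_{n,j}\in\R^{N_{n-1}}$ and $h_{n,j}\in\R^{N_n}$, for $n\ge2$ and $1\le j\le N_n^2$, with the following properties.
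\begin{enumerate}[(a)]
\item For each $n\geq1$, any two different members $u,u'$ of the list formed by the vectors $e_{n,k}$, $g_{n+1,j}$ and (if $n\ge2$) $h_{n,j}$ satisfy $|u\cdot u'|\le\beta_n$.
\item Put $a_{n,j}=(ig_{n,j},h_{n,j})\in\C^{N_{n-1}}\oplus\C^{N_n}$. Then the tensor
\[
t_n-t_{n-1}-N_n^{-2}\sum_ja_{n,j}\otimes a_{n,j}
\]
has trace norm at most $2\beta_n$ with respect to the Euclidean structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all these vectors independently and uniformly among the normalized sign vectors of the appropriate dimension. The list in (a) has at most $3N_n^4$ members. Pairs involving a basis vector satisfy the estimate automatically. By Hoeffding's inequality, any other pair fails it with probability at most $2\exp(-\sqrt{N_n}/2)$. Thus (a) fails with probability at most $\sum_n9N_n^8\exp(-\sqrt{N_n}/2)<1/2$.

The tensors $a_{n,j}\otimes a_{n,j}$ are independent, with mean $t_n-t_{n-1}$ and Hilbert--Schmidt norm $2$. So the tensor in (b) has expected squared Hilbert--Schmidt norm at most $4N_n^{-2}$. The probability that its Hilbert--Schmidt norm exceeds $N_n^{-3/4}$ for some $n$ is therefore at most $\sum_n4N_n^{-1/2}<1/2$. Otherwise its trace norm is at most $\sqrt{2N_n}\,N_n^{-3/4}\le2\beta_n$.
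\end{proof}

For $1\le c\le n$ let $H_n^c$ be a copy of $\C^{N_n}$. A superscript $c$ will indicate that a vector or tensor has been placed in the corresponding copies. For instance, $a^c_{n,j}=ig^c_{n,j}+h^c_{n,j}\in H^c_{n-1}\oplus H^c_n$ for $c<n$. Let $H_n$ be the Euclidean sum of $H_n^1,\dots,H_n^n$, and let $X_{00}$ be the algebraic direct sum of all the $H_n$. On $X_{00}$ we define
\[
\check Q(x,y)=\sum_{n}\sum_{c\le n}(x^c_n\cdot y^c_n)\,z_c\in Z_0,\qquad Q(x)=\check Q(x,x),
\]
where $x_n^c$ is the component of $x$ in $H_n^c$. Note that $\n{\check Q(x,y)}\le|x|\,|y|$.

Call $x\in X_{00}$ \emph{rational} if its coordinates belong to $\Q(i)$. A \emph{request} is a triple $(x,c,\theta)$ with $x$ rational, $c\in\N$, $\theta\in\Q(i)$ and $0<|\theta|\le1$. Fix a sequence in which every request occurs infinitely often.

Put $K_0=\{0\}$. Inductively, let $K_n\subset H_1\oplus\dots\oplus H_n$ be the absolutely convex hull of $K_{n-1}$ and the following \emph{generators of stage $n$}:
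\begin{enumerate}
\item[(G1)] the vectors $h\in H_n$ with $|h|\le10^{-n}$;
\item[(G2)] the basis vectors $e^c_{n,k}$, for $c\le n$ and $k\le N_n$;
\item[(G3)] the vectors $2^na^c_{n,j}$, for $c<n$ and $j\le N_n^2$;
\item[(G4)] the vectors $x+\theta e^c_{n,k}$ for $k\le N_n$, where $(x,c,\theta)$ is the $n$-th request, provided that $x\in K_{n-1}$, $c\le n$ and $\n{Q(x)+\theta^2z_c}\le1$.
\end{enumerate}
Let $K=\bigcup_nK_n$.

\begin{lemma}\label{lemma-Q-bounded}
We have $\n{\check Q(y,y')}\le1$ for all $y,y'\in K$.
\end{lemma}

\begin{proof}
Assume the estimate on $K_{n-1}$. By bilinearity, it is enough to consider $y$ and $y'$ that either belong to $K_{n-1}$ or are generators of stage $n$. Except for those of type (G3), each such vector has the form $y=y_0+u$ with $y_0\in K_{n-1}$, $u\in H_n$ and $|u|\le1$.

For two vectors of this form, $\check Q(y,y')=\check Q(y_0,y_0')+\check Q(u,u')$. Both summands have norm at most one, and one of them vanishes unless $y$ and $y'$ are both of type (G4). In that case the sum is $Q(x)$ or $Q(x)+\theta^2z_c$, and both have norm at most one.

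Now let $y'=2^na^c_{n,j}$, so that $n\ge2$. By Lemma \ref{lemma-random}(a), the dot product of $g^c_{n,j}$ with any generator of stage $n-1$ has modulus at most $\max\{10^{1-n},2^{n-1}\beta_{n-1}\}=10^{1-n}$. This bound therefore holds on all of $K_{n-1}$. Similarly $|h^c_{n,j}\cdot u|\le10^{-n}$ for each $u$ as above. Hence
\[
\n{\check Q(y_0+u,y')}\le2^n(10^{1-n}+10^{-n})\le1.
\]
Finally, $\check Q(y',y')=4^n(-1+1)z_c=0$, and two different generators of type (G3) give norm at most $4^n(\beta_{n-1}+\beta_n)\le1$.
\end{proof}

The set $K$ is absolutely convex and absorbing. By Lemma \ref{lemma-Q-bounded} its Minkowski functional satisfies $\n{\check Q(x,y)}\le\n{x}\n{y}$, so it is a norm because $\check Q$ is nondegenerate. We define $X$ to be the completion of $X_{00}$ under this norm. Then $X$ is separable, $Q$ extends to $X$ with norm at most one, and
\begin{equation}\label{eqn-basic}
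\n{h}\le10^n|h|\quad(h\in H_n),\qquad \|e^c_{n,k}\|\le1,\qquad\|a^c_{n,j}\|\le2^{-n}.
\end{equation}

\begin{lemma}\label{lemma-tensors}
For each $c$ the sequence $(t_n^c)_{n\ge c}$ converges in $X\ptp X$ to a symmetric tensor $t^c$. It satisfies $\pair{t^c}{x'\otimes y'}=0$ and $\pair{t^c}{z'\circ\check Q}=z'(z_c)$ for all $x',y'\in X'$ and $z'\in Z'$.
\end{lemma}

\begin{proof}
A Euclidean unit vector in $H_{n-1}\oplus H_n$ has norm at most $2\cdot10^n$ in $X$. So Lemma \ref{lemma-random}(b) and \eqref{eqn-basic} give
\[
\n{t_n^c-t_{n-1}^c}_\pi\le4^{-n}+8\cdot100^n\beta_n\qquad(n>c),
\]
which is summable. The restriction of $x'\in X'$ to $H_n$ has Euclidean norm at most $10^n\n{x'}$. Hence $|\pair{t^c_n}{x'\otimes y'}|\le100^nN_n^{-1}\n{x'}\n{y'}\to0$. The last identity holds for each $t_n^c$.
\end{proof}

For $v=\sum v_cz_c\in Z_0$ put $t(v)=\sum v_ct^c$, and define $\Delta_v$ and $S_v$ by \eqref{eqn-Delta}. We do not yet know that $t$ is bounded. However, each $\Delta_v$ is a bounded operator on $\Pol_D(X)$, and it is a norm limit of finite linear combinations of products of two directional derivatives. In particular these operators commute, and $S_vS_{v'}=S_{v+v'}$.

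The generators (G4) allow us to follow the flow for a short time without leaving $K$.

\begin{lemma}\label{lemma-step}
Let $(x,c,\theta)$ be a request with $x\in K$ and $\n{Q(x)+\theta^2z_c}\le1$, and let $g\in\Pol_D(X)$. There is a rational $y\in K$ such that $Q(y)=Q(x)+\theta^2z_c$ and
\[
|g(y)|\ge|(S_{\theta^2z_c}g)(x)|-C|\theta|^3\n{g}_B,
\]
where $C$ depends only on $D$ and $c$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$. For infinitely many $n$, all the points $x+\theta e^c_{n,k}$ are generators of stage $n$, and $Q$ takes the value $Q(x)+\theta^2z_c$ at each of them. Let $\bar e_n=N_n^{-1}\sum_ke^c_{n,k}$. Since $\n{x}\le1$ and $\|e^c_{n,k}\|\le1$, Taylor's formula gives
\[
\frac1{N_n}\sum_kg(x+\theta e^c_{n,k})=g(x)+\theta\,dg(x)\bar e_n+\frac{\theta^2}2\pair{t_n^c}{d^2g(x)}+O(|\theta|^3\n{g}_B),
\]
with a constant depending only on $D$. Now $\n{\bar e_n}\le10^nN_n^{-1/2}\to0$ and $t_n^c\to t^c$. So for large $n$ the right-hand side is $g(x)+\theta^2(\Delta_{z_c}g)(x)+O(|\theta|^3\n{g}_B)$. The same is true of $(S_{\theta^2z_c}g)(x)$. Take for $y$ the point in the average at which $|g|$ is largest.
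\end{proof}

\begin{proposition}\label{prop-contractive}
The map $t$ extends to a contraction $Z\to X\ptp X$, and $(Q,t)$ is a L\'evy system whose operators $\Delta_v$ commute. Moreover, for every $r>0$ and $f\in\Pol(X)$,
\begin{equation}\label{eqn-contractive}
|(S_{z-Q(x)}f)(x)|\le\n{f}_{rB}\qquad\text{whenever }\n{x}<r\text{ and }\n{z}<r^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\Pol_D(X)$. Suppose first that $x\in B_X$ is rational, and that $z=Q(x)+v\in B_Z$ with $v=\sum_{c\le p}\rho_c^2z_c$ and $\rho_c\in\Q(i)\setminus\{0\}$. For $\ell\in\N$ put $q_0=Q(x)$ and
\[
q_j=q_{j-1}+(\rho_c/\ell)^2z_c\qquad(1\le j\le p\ell^2),
\]
where $c\in\{1,\dots,p\}$ is congruent to $j$ modulo $p$. The last of these points is $z$. All of them are within $O(\ell^{-2})$ of the segment from $Q(x)$ to $z$, so they lie in $B_Z$ when $\ell$ is large.

Let $g_j=S_{z-q_j}f$. The norms $\n{g_j}_B$ are bounded independently of $j$ and $\ell$, because the vectors $z-q_j$ stay in a bounded subset of the span of $z_1,\dots,z_p$. Also $g_{j-1}=S_{q_j-q_{j-1}}g_j$. Starting from $x_0=x$, Lemma \ref{lemma-step} produces rational points $x_j\in K$ with $Q(x_j)=q_j$ and
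\[
|g_j(x_j)|\ge|g_{j-1}(x_{j-1})|-C'\ell^{-3},
\]
where $C'$ does not depend on $j$ or $\ell$. The last $g_j$ is $f$, so $\n{f}_B\ge|(S_vf)(x)|-C'p/\ell$. Letting $\ell\to\infty$, we obtain
\begin{equation}\label{eqn-rational}
|(S_vf)(x)|\le\n{f}_B.
\end{equation}

Apply this with $x=0$ and $f(y)=A(y,y)$, where $A\in\mathcal L(^2X)$ has norm one. Since $t(v)$ is symmetric, we get $|\pair{t(v)}{A}|\le1$. The vectors $v$ allowed here are dense in the unit ball of the span of $z_1,\dots,z_p$, for every $p$. Thus $\n{t(v)}_\pi\le\n{v}$ on $Z_0$, and $t$ extends to $Z$. Commutativity persists by continuity. Conditions (a) and (b) of Definition \ref{defn-Levy} follow from Lemma \ref{lemma-tensors}, and (c) holds on $X_{00}$.

Now $(S_vf)(x)$ is continuous in $(x,v)\in X\oplus Z$. The pairs for which we proved \eqref{eqn-rational} are dense in the open set defined by $\n{x}<1$ and $\n{Q(x)+v}<1$. This gives \eqref{eqn-contractive} for $r=1$. The general case follows by applying it to $f(r\,\cdot)$, since $(S_v[f(r\,\cdot)])(x)=(S_{r^2v}f)(rx)$.
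\end{proof}

\section{The cotype of $X$}\label{sec-cotype}

The polynomial $Q$ maps $B_X$ onto a dense subset of $B_Z$, so one might expect $X$ to contain $Z$. We now show that $X$ has finite cotype, whatever $Z$ is. The plan is to lift suitable operators $X\to\ell_2^m$ through the map $\pi$ of Lemma \ref{lemma-Khintchine}, one block at a time. The difficulty is that the generators (G4) are built on top of earlier ones, so errors could accumulate. We avoid this by making their images convex combinations of vectors that are already under control.

\begin{lemma}\label{lemma-lifting}
Let $\phi=(\phi_1,\dots,\phi_m):X\to\ell_2^m$, where $\n{\phi_i}\le m^{-1/2}$ for each $i$. There is a linear map $\chi:X\to\ell_\infty(\Omega)$ with $\pi\chi=\phi$ and $\n{\chi}\le100$.
\end{lemma}

\begin{proof}
Note that $|\phi(y)|\le\n{y}$ for $y\in X$, and that $\n{\phi|_{H_n}}_{\HS}\le10^n$. Put $C_n=100-4^{-n}$. We define $\chi$ on $H_n$ inductively, so that $\pi\chi=\phi$ and
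\begin{equation}\label{eqn-induction}
\n{\chi(h)}\le25\cdot10^n|h|\quad(h\in H_n),\qquad\n{\chi(y)}\le C_n\quad(y\in K_n).
\end{equation}
The lemma then follows by extending $\chi$ to the completion. Suppose that $\chi$ has been defined on the blocks before $H_n$, if there are any.

Let $\mathcal F$ be the family of all the vectors $e^c_{n,k}$ with $c\le n$ and $h^c_{n,j}$ with $c<n$. Put $u^-=g^c_{n,j}$ if $u=h^c_{n,j}$, and $u^-=0$ if $u$ is a basis vector. If $T\subseteq\mathcal F$ has at most $M^n$ elements, Lemma \ref{lemma-random}(a) shows that
\begin{equation}\label{eqn-Gram}
\text{the Gram matrices of $(u)_{u\in T}$ and $(u^-)_{u\in T}$ have norm at most $2$.}
\end{equation}
Here we used that $M^n\beta_n\le1$, and that $M^n\beta_{n-1}\le1$ for $n\ge2$.

\emph{Step 1: the desired values.} For each $u\in\mathcal F$ we choose $w_u\in\ell_\infty(\Omega)$ with $\pi w_u=\phi(u)$. If $u=h^c_{n,j}$, let
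\[
w_u=R(\phi(u+iu^-))-i\chi(u^-).
\]
Since $2^n(u+iu^-)\in K$, this gives
\begin{equation}\label{eqn-G3}
\n{2^n(w_u+i\chi(u^-))}\le2.
\end{equation}
If $u$ is a basis vector occurring in a generator $x+\theta u$ of type (G4), let
\[
w_u=R(\phi(u))+\frac{\kappa}{\theta}\big(R(\phi(x))-\chi(x)\big),\qquad\kappa=\frac{|\theta|\,|\phi(u)|}{40}\le\frac1{40}.
\]
Then $\chi(x)+\theta w_u=(1-\kappa)\chi(x)+\kappa R(\phi(x))+\theta R(\phi(u))$, and hence
\begin{equation}\label{eqn-G4}
\n{\chi(x)+\theta w_u}\le(1-\kappa)C_{n-1}+2\kappa+80\kappa\le C_{n-1}.
\end{equation}
For the remaining basis vectors let $w_u=R(\phi(u))$. Every basis vector $u$ satisfies $\n{w_u}\le(2+\frac{102}{40})|\phi(u)|\le5|\phi(u)|$. In all cases, for $\zeta\in\Omega$,
\begin{equation}\label{eqn-pointwise}
|w_u(\zeta)|\le5|\phi(u)|+2|\phi(u^-)|+|\chi(u^-)(\zeta)|.
\end{equation}

\emph{Step 2: few corrections are needed.} By Lemma \ref{lemma-Khintchine} there is $\chi^0:H_n\to\ell_\infty(\Omega)$ with $\pi\chi^0=\phi|_{H_n}$ and Euclidean operator norm at most $2\cdot10^n$. Let $\nu_u=w_u-\chi^0(u)$, which belongs to $\ker\pi$. If $T\subseteq\mathcal F$ has at most $M^n$ elements, then \eqref{eqn-Gram}, \eqref{eqn-pointwise} and the induction hypothesis give, for every $\zeta\in\Omega$,
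\begin{equation}\label{eqn-Bessel}
\Big(\sum_{u\in T}|\nu_u(\zeta)|^2\Big)^{1/2}\le\sqrt2\,\big(5\cdot10^n+27\cdot10^{n-1}+2\cdot10^n\big)\le14\cdot10^n.
\end{equation}
From now on let $T=\{u\in\mathcal F:\n{\nu_u}>4^{-n}\}$. This family has fewer than $M^n$ elements. Otherwise we could apply \eqref{eqn-Bessel} to $M^n$ of them and sum the squares over $\zeta$, obtaining $M^n16^{-n}\le196\cdot2^m100^n$. That contradicts the choice of $M$.

\emph{Step 3: the extension.} For $h\in H_n$ define
\[
\chi(h)=\chi^0(h)+\sum_{u\in T}(h\cdot u)\,\nu_u.
\]
Then $\pi\chi=\phi$ on $H_n$. By \eqref{eqn-Gram} and \eqref{eqn-Bessel} we have $\n{\chi(h)}\le(2+14\sqrt2)10^n|h|$, which gives the first estimate in \eqref{eqn-induction}. For every $u\in\mathcal F$, whether or not it belongs to $T$,
\[
\n{\chi(u)-w_u}\le4^{-n}+\beta_n\sum_{u'\in T}\n{\nu_{u'}}\le4^{-n}+14\cdot10^nM^{-n}\le2\cdot4^{-n}.
\]
It remains to estimate $\chi$ on the generators of stage $n$. Its norm is at most $25$ on those of type (G1) and at most $6$ on those of type (G2). By \eqref{eqn-G3} it is at most $3$ on those of type (G3). By \eqref{eqn-G4} it is at most $C_{n-1}+2\cdot4^{-n}\le C_n$ on those of type (G4). This proves \eqref{eqn-induction}.
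\end{proof}

\begin{proposition}\label{prop-cotype}
The space $X$ has finite cotype.
\end{proposition}

\begin{proof}
Given $y_1,\dots,y_m\in X$, choose functionals $\phi_i$ of norm $m^{-1/2}$ with $\phi_i(y_i)=m^{-1/2}\n{y_i}$. With $\chi$ as in Lemma \ref{lemma-lifting},
\[
m^{-1/2}\sum_i\n{y_i}=\E\Big[\chi\Big(\sum_i\zeta_iy_i\Big)(\zeta)\Big]\le100\max_{\zeta\in\Omega}\Big\|\sum_i\zeta_iy_i\Big\|.
\]
Since $m=10^6$, it follows that $\min_i\n{y_i}\le\frac1{10}\max_\zeta\|\sum_i\zeta_iy_i\|$. Hence no real subspace of $X$ is $2$-isomorphic to $\ell_\infty^m$, and the Maurey--Pisier theorem applies.
\end{proof}

\section{Different spaces with the same linearization}

We can now combine the previous sections to prove our main result.

\begin{theorem}\label{thm-main}
Let $W$ be a nonzero separable Banach space. There is a separable Banach space $X$ of finite cotype such that, with $Y=X\oplus_\infty W$, some algebra isomorphism $\Pol(X)\to\Pol(Y)$ extends to:
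\begin{enumerate}[(a)]
\item Isomorphisms of Fr\'echet algebras $\Hb(X)\to\Hb(Y)$ and $\Hb(B_X)\to\Hb(B_Y)$.
\item An isometric algebra isomorphism $\Au(B_X)\to\Au(B_Y)$.
\item An isometric algebra isomorphism $\Hi(B_X)\to\Hi(B_Y)$ which is the adjoint of an isometric isomorphism $\Gi(B_Y)\to\Gi(B_X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z=c_0(W)$, so that $Z\oplus W$ is isometric to $Z$. Let $X$ and $(Q,t)$ be as in Section \ref{sec-construction}. By Proposition \ref{prop-cotype}, $X$ has finite cotype.

To treat both directions at once, let $\{W_1,W_2\}=\{W,0\}$, put $Y_i=X\oplus W_i$, and let $\sigma:Z\oplus W_1\to Z\oplus W_2$ be a surjective linear isometry. Since the operators $\Delta_v$ commute, \eqref{eqn-Phi} becomes
\begin{equation}\label{eqn-Phi-commuting}
(\Phi_\sigma g)(x,w_1)=\big(S_{z-Q(x)}\,g(\cdot,w_2)\big)(x),\qquad(z,w_2)=\sigma(Q(x),w_1).
\end{equation}
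Let $r>0$ and $s=\max\{\sqrt r,r^2\}$. If $\n{(x,w_1)}<r$ then $\n{(z,w_2)}<\max\{r,r^2\}$, and hence $\n{x}<s$, $\n{w_2}<s$ and $\n{z}<s^2$. By \eqref{eqn-contractive},
\begin{equation}\label{eqn-radii}
\n{\Phi_\sigma g}_{rB}\le\n{g}_{sB}.
\end{equation}
Note that $s=1$ when $r=1$, and $s<1$ when $r<1$. The same estimate holds for $\Phi_{\sigma^{-1}}$, which is the inverse of $\Phi_\sigma$ by Proposition \ref{prop-algebraic}. Passing to completions gives (a) and (b).

For $r<1$ the estimate \eqref{eqn-radii} remains valid on $\Hb(B_{Y_2})$. So the extension of $\Phi_\sigma$ maps $\Hi(B_{Y_2})$ contractively into $\Hi(B_{Y_1})$. By symmetry, it is an isometric algebra isomorphism.

Finally, fix $y\in B_{Y_1}$ and choose $r$ with $\n{y}<r<1$. If $g=\sum_kg_k$ is the Taylor series of $g\in\Hi(B_{Y_2})$, then
\[
(\Phi_\sigma g)(y)=\sum_k(\Phi_\sigma g_k)(y),\qquad|(\Phi_\sigma g_k)(y)|\le s^k\n{g}_B.
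\]
The tensor $t(z-Q(x))$ occurring in \eqref{eqn-Phi-commuting} is an absolutely convergent series of elementary tensors. Expanding it shows that $g\mapsto(\Phi_\sigma g_k)(y)$ is an absolutely convergent series of functionals of the form \eqref{eqn-Taylor-functional}. Therefore $g\mapsto(\Phi_\sigma g)(y)$ belongs to $\Gi(B_{Y_2})$. Thus the adjoint of $\Phi_\sigma$ maps $\Gi(B_{Y_1})$ contractively into $\Gi(B_{Y_2})$. The corresponding map for $\sigma^{-1}$ is its inverse, which proves (c).
\end{proof}

\begin{corollary}\label{cor-main}
There are separable Banach spaces $X$ and $Y$ such that $X'$ and $Y'$ are not isomorphic, and yet all the conclusions of Theorem \ref{thm-main} hold. In particular, $\Gi(B_X)$ and $\Gi(B_Y)$ are isometrically isomorphic, while $X$ and $Y$ are not isomorphic and $B_X$ and $B_Y$ are not biholomorphic.
\end{corollary}

\begin{proof}
Take $W=c_0$. Then $X''$ has finite cotype and $Y''$ contains $c_0$, so $X'$ and $Y'$ are not isomorphic. The derivative of a biholomorphism between the balls would be an isomorphism between $X$ and $Y$.
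\end{proof}

\begin{remark}\label{remark-characters}
The isomorphism $\Hi(B_X)\to\Hi(B_Y)$ above fixes every $x'\in X'$. Composing it with the evaluation at $(0,w)$, where $0\ne w\in B_W$, gives the functional $f\mapsto(S_zf)(0)$ for a nonzero $z\in B_Z$. This is a weak$^*$ continuous character of $\Hi(B_X)$. It vanishes on $X'$ and sends $z'\circ Q$ to $z'(z)$, so it is not an evaluation. For holomorphic Lipschitz functions, it is proved in \cite[Prop.~3.10]{DGGP} that the multiplicative elements of the predual are evaluations when the space has the bounded approximation property.
\end{remark}

\section{Rigidity under the approximation property}

We finish by showing that part (c) of Theorem \ref{thm-main} is only possible in the absence of the approximation property. The argument assembles known tools, and we include it to complete the picture.

\begin{proposition}\label{prop-AP}
Suppose that $X$ has the approximation property, and that $\Gi(B_Y)$ is isometrically isomorphic to $\Gi(B_X)$. Then $Y$ is isometrically isomorphic to $X$.
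\end{proposition}

\begin{proof}
By Mujica's transference theorem, $Y$ has the approximation property as well. We first check that the finite type polynomials are weak$^*$ dense in $\Hi(B_X)$, and hence also in $\Hi(B_Y)$ by the same argument. Suppose that $\mu=\sum_n\lambda_n\delta_X(x_n)$ annihilates them, where $\sum_n|\lambda_n|<\infty$. Let $P$ be a $k$-homogeneous polynomial with $k\ge1$, and choose positive numbers $\varepsilon_n\to0$ with $\sum_n|\lambda_n|\varepsilon_n^{-k}<\infty$. For every finite rank operator $T$ on $X$,
\[
0=\mu(P\circ T)=\sum_n\lambda_n\varepsilon_n^{-k}P(T(\varepsilon_nx_n)).
\]
Letting $T$ tend to the identity uniformly on the relatively compact set $\{\varepsilon_nx_n\}$, we get $\mu(P)=0$. The Ces\`aro means of the Taylor series of a bounded holomorphic function converge to it boundedly and pointwise, so $\mu=0$.

Let $U:\Gi(B_Y)\to\Gi(B_X)$ be a surjective isometry, with adjoint $\Phi$. By Nagasawa's theorem \cite{Nagasawa}, a surjective linear isometry between uniform algebras is an algebra isomorphism multiplied by an invertible element $u$ with $\n{u}=\|u^{-1}\|=1$. Here $u$ is a holomorphic function of constant modulus on $B_Y$, and thus a constant. So we may assume that $\Phi$ is an algebra isomorphism.

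Let $J:\Gi(B_X)\to X$ be the linearization of the inclusion $B_X\to X$, and put $F=J\circ U\circ\delta_Y$. This map is holomorphic, $\n{F(y)}\le1$ for all $y$, and $\Phi(x')=x'\circ F$ for $x'\in X'$. If we had $\n{F(y)}=1$ for some $y$, a norming functional $x'$ for $F(y)$ would have constant image under $\Phi$ by the maximum principle. This is impossible, so $F(B_Y)\subseteq B_X$. Now $\Phi f=f\circ F$ for finite type polynomials, and hence for all $f\in\Hi(B_X)$ by weak$^*$ density. Likewise $\Phi^{-1}$ is composition with a holomorphic map $B_X\to B_Y$, which must be the inverse of $F$. By the Kaup--Upmeier theorem \cite{KU}, $X$ and $Y$ are isometrically isomorphic.
\end{proof}

Our construction controls only the first matrix level, and so it leaves open the corresponding problem for the operator space predual of \cite{CDD}.

\begin{question}
If $V$ and $W$ are operator spaces and $\Gi_{\mathrm{cb}}(B_V)$ is completely isometrically isomorphic to $\Gi_{\mathrm{cb}}(B_W)$, must $V$ and $W$ be completely isometrically isomorphic?
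\end{question}

\end{document}
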